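# Hessians of cubic surfaces and del Pezzo lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dardanelli and van Geemen determined the transcendental lattices of the Hessian K3 surfaces of many cubic surfaces, and located the cubics without a Sylvester form in the moduli space. We give short proofs of both results, with no machine computation. The lattices are read off from a sum of two del Pezzo lattices, and the loci are found by comparing weights.

---

The paper [DvG] has two main results. The first is a list of 21 transcendental lattices (Propositions 2.5, 3.2, 4.2, 5.4 and 5.7 there). Its proof treats the families separately, using elliptic fibrations, explicit copies of $E_8$, and machine computations with the intersection matrices of up to 40 curves. The second is Theorem 6.6, which gives equations for the loci of cubics without a Sylvester form. Its proof computes the limits of the invariants along three degenerating families. The later papers [Koi] and [Ko2] quote these results, and we know of no other proofs.

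We prove the first result in Theorems 3.2 and 4.1, and the second in Theorem 5.3. For the lattices we avoid the Néron–Severi group. The Enriques involution of a Hessian gives an odd unimodular lattice of rank 12, which contains a visible root lattice $E_6$, $E_7$ or $E_8$. Each Eckardt point adds a root, and each node splits off a summand $\langle-1\rangle$. One lemma on binary forms then puts these roots in a standard position. This also decides the one lattice for which [DvG] leaves two possibilities. For the loci, Salmon's formulas show that certain invariants are divisible by polynomials of larger weight, so these invariants vanish. That argument uses only Sections 1 and 5.

Several ingredients are known. The odd lattice is due to Allcock [Al]. The lattice of the general Hessian was found by Dolgachev and Keum [DK], and Kondō [Ko2] deduced from their result that its anti-invariant complement is $E_6(2)$. We argue in the opposite direction and reprove their result. The curves attached to Eckardt points, and the use of the Torelli theorem to bound ranks, are taken from [DvG]. The root types $E_6+A_4$ and $E_7+A_2+A_1$ occur in the classification, by Nikulin and Kondō, of Enriques surfaces with finite automorphism group [Ko1]. No statement proved in [DvG] is assumed.

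## 1. Cubic forms and their Hessians

### 1.1. The normal forms

We work over $\mathbf C$ with three families of cubic forms:

$$
\begin{array}{lll}
\text{Sylvester:}&\sum_{i=1}^5\lambda_ix_i^3,\quad \sum_{i=1}^5x_i=0,&\lambda_1\cdots\lambda_5\ne0,\\[2pt]
ns1:&x_1^3+x_2^3+x_3^3-x_0^2(a_0x_0+3a_1x_1+3a_2x_2+3a_3x_3),&a_1a_2a_3\ne0,\\[2pt]
ns2:&x_1^3+x_2^3-3x_0x_3^2-x_0^2(a_0x_0+3a_1x_1+3a_2x_2),&a_1a_2\ne0.
\end{array}
$$

The form $ns2$ of [DvG] is obtained by scaling $a_2$ to $1$ and interchanging $x_0$ and $x_3$. A form is *cyclic* if it is equivalent to $x_3^3+G(x_0,x_1,x_2)$. A *general* member of a family is one outside a countable union of proper subvarieties.

Put $n=6,7,8$ for the three families respectively. Let $X$ be the K3 surface birational to the Hessian of the cubic. In 1.2–1.4 we check the following for smooth cubics:

> $(*)$ $X$ has a fixed point free involution $\varepsilon$, and a configuration of $(-2)$-curves of type $E_n$ which is disjoint from its image under $\varepsilon$.

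In each case the configuration is chosen among twenty curves, which we call the *boundary curves*.

### 1.2. The pentahedron

The following description is classical (see [AD, §2]). The Hessian of a Sylvester form is the quartic
$$\sum x_i=\sum\frac1{\lambda_ix_i}=0 .$$
It meets the faces $x_i=0$ in the ten edges $x_i=x_j=0$, and it has nodes at the ten vertices $x_i=x_j=x_k=0$. Its other singular points are nodes, and they coincide with the singular points of the cubic. These are the points $(\pm b_1:\dots:\pm b_5)$ with coordinate sum zero, where $b_i^2=1/\lambda_i$.

The edges and vertices give the boundary curves $N_{ij}$ and $N_{ijk}$. Two of these meet, once, exactly when one index set contains the other. The involution $\varepsilon:x_i\mapsto1/(\lambda_ix_i)$ replaces each index set by its complement, and it is free if the cubic is smooth.

For $E_6$ take the chain $N_{13},N_{123},N_{12},N_{124},N_{14}$ together with $N_{125}$.

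### 1.3. The cube

For $ns1$ put $x_0=1$, $x_i=\sqrt{a_i}\,y_i$ and $b_i=(\sqrt{a_i})^3$. The Hessian becomes
$$a_0+\sum_{i=1}^3b_i(y_i+y_i^{-1})=0,$$
a surface of degree $(2,2,2)$ in $(\mathbf P^1)^3$ (cf. [Koi]). The cubic is smooth exactly when $a_0\pm2b_1\pm2b_2\pm2b_3\neq0$ for all signs. This is also the condition for this surface to be smooth in the torus, and for $\varepsilon:y_i\mapsto y_i^{-1}$ to be free.

Outside the torus the surface consists of the twelve edges of the cube with vertices $\{0,\infty\}^3$. There it is smooth except for nodes at the eight vertices. The edges and vertices give the boundary curves, and $\varepsilon$ acts antipodally on them.

For $E_7$ take the vertices $(0,0,0)$, $(0,\infty,0)$, $(0,0,\infty)$, the three edges through $(0,0,0)$, and the edge joining $(0,0,\infty)$ to $(0,\infty,\infty)$.

### 1.4. The square

For $ns2$ the same substitution, for $i=1,2$, turns the Hessian into
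$$x_3^2=a_0+\sum_{i=1}^2b_i(y_i+y_i^{-1}).$$
The cubic is smooth exactly when $a_0\pm2b_1\pm2b_2\ne0$ for all signs. In that case $\varepsilon:(x_3,y_i)\mapsto(-x_3,y_i^{-1})$ is free.

This surface is a double cover of $(\mathbf P^1)^2$. The branch curve consists of the four sides $y_i=0,\infty$ and a smooth $(2,2)$-curve crossing them transversally at the four vertices. So the cover has four $D_4$ points. The boundary curves are the four sides and the sixteen exceptional curves. They form a cycle of length 16, with one more curve attached to the centre of each $D_4$. The involution rotates the cycle by a half turn.

For $E_8$ take seven consecutive curves of the cycle, the third of which is the centre of a $D_4$, and the extra curve attached to that centre.

### 1.5. Lemma

*In each family, a given K3 surface occurs for at most countably many values of the parameter $(\lambda_1:\dots:\lambda_5)$, $(a_0:b_1:b_2:b_3)$ or $(a_0:b_1:b_2)$. Hence the general member of an irreducible $d$-dimensional subfamily has a transcendental lattice $T$ of rank at least $d+2$.*

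**Proof.** A K3 surface has countably many line bundles. So it has countably many models of the above kinds, up to automorphisms of $\mathbf P^3$, $(\mathbf P^1)^3$ or $(\mathbf P^1)^2$. In such a model the vertices are among the finitely many singular points. Once they are chosen and labelled, they determine each coordinate up to a scalar. The relation $\sum x_i=0$ fixes these scalars up to a common factor, and the shape $y_i+y_i^{-1}$ fixes them up to sign. The equation then determines the parameter.

By the Torelli theorem [BHPV, VIII.11], the local period map of the subfamily therefore has countable fibres. Near a general member it takes values in a quadric in $\mathbf P(T\otimes\mathbf C)$, which has dimension $\operatorname{rk}T-2$. ∎

## 2. The odd unimodular lattice

### 2.1. Lattices

Root lattices are negative definite, $U$ is the hyperbolic plane, and $M(s)$ is $M$ with its form multiplied by $s$. We write $\langle a,b,\dots\rangle$ for a diagonal lattice and $[a,b,c]$ for the Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. The lattices called $A_2(-2)$ and $A_2(2)$ in [DvG] are thus $[-4,2,-4]$ and $[4,2,4]$.

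We use three standard facts (see [CS, Chapters 4 and 15]).

- Let $M$ be a primitive nondegenerate sublattice of a unimodular lattice, with complement $P$. Then the unimodular lattice is obtained from $M\oplus P$ by adjoining the graph of an isomorphism $M^*/M\to P^*/P$ which reverses the $\mathbf Q/\mathbf Z$-valued bilinear forms.
- An integral lattice with an even sublattice of odd index is even.
- An odd indefinite unimodular lattice is determined by its signature.

Suppose that $3$ divides $\det M$ exactly once. The two elements of order 3 in $M^*/M$ then have the same norm $\pm\frac13$ modulo $\mathbf Z$, and we call this sign the *sign* of $M$. Complements in a unimodular lattice have opposite signs. The sign of $E_6$ is $-$, and that of $A_2$ is $+$.

Listing the reduced forms $[a,b,c]$, with $0\le2b\le a\le c$, gives all positive definite binary lattices of the following determinants.

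| determinant | sign $+$ | sign $-$ |
|---|---|---|
| 3 | $\langle1,3\rangle$ | $[2,1,2]$ |
| 6 | $\langle2,3\rangle$ | $\langle1,6\rangle$ |
| 12 | $\langle1,12\rangle,\ \langle3,4\rangle,\ [4,2,4]$ | $\langle2,6\rangle$ |
| 15 (odd lattices only) | $\langle3,5\rangle$ | $\langle1,15\rangle$ |

### 2.2. Allcock's lattice

Let $\varepsilon$ be a free involution of a K3 surface $X$, and let $L^\pm\subset H^2(X,\mathbf Z)$ be its eigenlattices. Then $L^+$ has rank 10 and consists of algebraic classes, and $L^-\cong U\oplus E(2)$ with $E=U\oplus E_8$ [BHPV, VIII.19].

Write $(x,y)$ for the intersection form, and put $x\cdot y=\frac12(x,y)$. Let $p,q$ be the standard basis of the first summand $U$. The subgroup
$$\Lambda=\mathbf Z(p+q)+\mathbf Z(p-q)+E(2)\ \subset L^-$$
has index two. With the form $x\cdot y$ it is $\langle1,-1\rangle\oplus E$, which is odd and unimodular of signature $(2,10)$.

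The vector $v=2p$ is characteristic, that is, $v\cdot x\equiv x\cdot x\pmod 2$ on $\Lambda$. So *the elements of $L^-\setminus\Lambda$ are exactly the halves of the characteristic vectors of $\Lambda$.*

Such an element is $ap+bq+e$ with $a+b$ odd. Its self-intersection is divisible by 4, and it has odd intersection with $p$ or $q$. Therefore $\Lambda$ contains:

- every class $m\in L^-$ with $(m,m)=-2$, and then $m\cdot m=-1$;
- every class $\hat C=C-\varepsilon C$, because $(\hat C,y)=2(C,y)$ for $y\in L^-$.

Since
$$\hat C\cdot\hat D=(C,D)-(C,\varepsilon D),\tag{1}$$
property $(*)$ gives a sublattice $E_n\subset\Lambda$ of algebraic classes.

### 2.3. The standard embedding

Let $J_m=\langle1,-1,\dots,-1\rangle$ have orthogonal basis $h,e_1,\dots,e_m$, and put $\kappa_m=3h-\sum e_i$. This is the Picard lattice of a del Pezzo surface of degree $\kappa_m\cdot\kappa_m=9-m$. For $n=6,7,8$ the complement of $\kappa_n$ in $J_n$ is $E_n$.

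In $J_{10-n}$ put $\alpha_i=e_i-e_{i+1}$ and, if $n\le7$, $\alpha_0=h-e_1-e_2-e_3$. These roots are orthogonal to $\kappa_{10-n}$. Define root lattices $R_n\subset J_{10-n}$ as follows:

- $R_6=A_4$, spanned by the chain $\alpha_1,\alpha_2,\alpha_3,\alpha_0$;
- $R_7=A_2\oplus A_1$, spanned by $\alpha_1,\alpha_2$ and $\alpha_0$;
- $R_8=0$.

### 2.4. Lemma

*Every embedding of $M=E_n\oplus R_n$ in $\Lambda$ is isomorphic to the embedding $M\subset J_n\oplus J_{10-n}$.*

**Proof.** It suffices to show that there is at most one embedding of $M$ in an odd unimodular lattice of signature $(2,10)$. Let $P=M^\perp$.

If $n=8$, then $M$ splits off. So $P$ is the odd unimodular lattice of signature $(2,2)$.

If $n=6$, then $\det M=15$ is square free, so $M$ is primitive. The lattice $P$ is positive definite, of determinant 15 and sign $+$. It is odd, because $M\oplus P$ has odd index. Thus $P=\langle3,5\rangle$. The gluing is unique up to signs on $\mathbf Z/3$ and $\mathbf Z/5$, and these are induced by isometries of $P$.

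Let $n=7$. The elements of order two in $M^*/M$ have norms $-\frac32,-\frac12,-2$ modulo $2\mathbf Z$. So the only proper integral overlattice of $M$ is even, of determinant 3. If $M$ were not primitive, $P$ would have determinant 3 and sign $-$. Then $P=[2,1,2]$, and $\Lambda$ would be even.

Hence $M$ is primitive, and $P$ has determinant 12 and sign $-$. Thus $P=\langle2,6\rangle$. At the prime 3 the gluing is unique up to $-1$ on $P$. At the prime 2 there are two gluings. One of them joins $E_7$ to $\langle6\rangle$ and $A_1$ to $\langle2\rangle$. Its glue vectors have norms $-\frac32+\frac32=0$ and $-\frac12+\frac12=0$, so it gives an even lattice. Only the other gluing remains. ∎

## 3. Eckardt points

### 3.1. The extra roots

A smooth Sylvester cubic has one Eckardt point for each pair $i<j$ with $\lambda_i=\lambda_j$, and no others [Se, Chapter IV]. For $ns1$ the corresponding conditions are $a_0=0$ and $a_i^3=a_j^3$. In the latter case we choose the square roots so that $b_i=b_j$.

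Assume that the cubic is smooth. Each condition gives an $\varepsilon$-stable curve in the torus part of the Hessian, cut out as follows.

| condition | equation | components | boundary curves met by a component |
|---|---|---|---|
| $\lambda_i=\lambda_j$ | $x_i+x_j=0$ | $(x_k:x_l:x_m)$ constant | $N_{ij}$ and $N_{klm}$ |
| $ns1$, $b_i=b_j$ | $y_i+y_j=0$ | $y_k$ constant | the edges $y_i=y_j=0$ and $y_i=y_j=\infty$ |
| $ns1$, $a_0=0$ | $\sum b_iy_i=0$ | $(y_1:y_2:y_3)$ constant | the vertices $(0,0,0)$ and $(\infty,\infty,\infty)$ |

In each row the constant is a root of a quadratic equation, and each component closes up to a smooth rational curve in $X$. A free involution preserves no such curve, so there are two components, $C$ and $\varepsilon C$. They are disjoint in $X$, since they pass through any common node in different directions. Each of them meets the two listed boundary curves once and misses the others.

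By (1), $\hat C$ is therefore a root of $\Lambda$ orthogonal to $E_n$. It is defined up to sign. We call it $c_{ij}$ in the first two rows and $c_0$ in the third.

On the Hessian of the Clebsch surface, where all $\lambda_i=1$, the root $c_{12}$ comes from the line $(s:-s:1:\omega:\omega^2)$, with $\omega$ a primitive cube root of unity. In the torus this line crosses $x_2+x_3=0$ once and misses $x_3+x_4=0$. Curves coming from different conditions do not meet on the boundary. By symmetry and (1), the roots $c_{12},c_{23},c_{34},c_{45}$, with suitable signs, form a basis of $A_4$.

On the $ns1$ surface with parameter $(0:1:1:1)$, the root $c_{12}$ comes from the curve $(s,-s,\sqrt{-1})$. In the torus it crosses $y_2+y_3=0$ once and misses $\sum y_i=0$. So $c_{12},c_{23},c_0$, with suitable signs, form a basis of $A_2\oplus A_1$.

### 3.2. Theorem

*The Hessian K3 surface of a general smooth cubic surface in each of the following families has the indicated transcendental lattice $T$. Rows 1–7 are the Sylvester cubics with $0,1,2,3,6,4,10$ Eckardt points respectively.*

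| | family | conditions | $T$ |
|---|---|---|---|
| 1 | Sylvester | none | $U\oplus U(2)\oplus[-4,2,-4]$ |
| 2 | | $\lambda_3=\lambda_4$ | $U\oplus U(2)\oplus\langle-12\rangle$ |
| 3 | | $\lambda_1=\lambda_2,\ \lambda_3=\lambda_4$ | $U\oplus\langle4,-12\rangle$ |
| 4 | | $\lambda_1=\lambda_2=\lambda_3$ | $U\oplus U(6)$ |
| 5 | | $\lambda_1=\dots=\lambda_4$ | $U\oplus\langle24\rangle$ |
| 6 | | $\lambda_1=\lambda_2=\lambda_3,\ \lambda_4=\lambda_5$ | $U(3)\oplus\langle4\rangle$ |
| 7 | | $\lambda_1=\dots=\lambda_5$ | $[4,1,4]$ |
| 8 | $ns1$ | none | $U\oplus U(2)\oplus\langle-4\rangle$ |
| 9 | | $a_1^3=a_2^3$ | $U\oplus\langle4,-4\rangle$ |
| 10 | | $a_1^3=a_2^3=a_3^3$ | $U\oplus\langle12\rangle$ |
| 11 | | $a_0=0$ | $U(2)\oplus U(2)$ |
| 12 | | $a_0=0,\ a_1^3=a_2^3$ | $U(2)\oplus\langle4\rangle$ |
| 13 | | $a_0=0,\ a_1^3=a_2^3=a_3^3$ | $[4,2,4]$ |
| 14 | $ns2$ | none | $U\oplus U(2)$ |

**Proof.** In rows 1–13 the smooth cubics form a connected family, which contains one of the two special surfaces of 3.1. Parallel transport to that surface preserves $\Lambda$ and $E_n$. Up to sign, it also preserves the roots given by the conditions of the row. By Lemma 2.4 we may thus assume, in every row, that
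$$\Lambda=J_n\oplus J_{10-n},\qquad E_n=\kappa_n^\perp\subset J_n .$$
The conditions $\lambda_4=\lambda_5$ and $a_0=0$ give the root $\alpha_0$. The other conditions $\lambda_i=\lambda_{i+1}$ and $b_i=b_{i+1}$ give $\alpha_i$. Let $R$ be spanned by the roots of the row, and let $R^\perp$ be its complement in $J_{10-n}$.

The lattice $T$ lies in the complement of $E_n\oplus R$ in $L^-$, which has rank $12-n-\operatorname{rk}R$. The family has dimension $10-n-\operatorname{rk}R$. By Lemma 1.5, and since $T$ is primitive, $T$ is this whole complement.

Put $\kappa=\kappa_{10-n}$. The vector $\kappa_n+\kappa$ is characteristic, so $L^-=\Lambda+\mathbf Zw$ with $w=\frac12(\kappa_n+\kappa)$. Now $w$ is orthogonal to $E_n\oplus R$, and $\kappa_n=2w-\kappa$. This gives one formula for all rows:
$$T=\mathbf Zw+R^\perp,\qquad (w,w)=4,\quad(w,x)=\kappa\cdot x,\quad(x,y)=2\,x\cdot y\qquad(x,y\in R^\perp).\tag{2}$$
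It remains to choose bases. Semicolons separate orthogonal summands.

*Suppose $\alpha_0\notin R$.* Then $w-h$ and $2h-w$ span a copy of $U$ in $T$. The vectors $f_i=e_i+2w-3h$ are orthogonal to it, and $(f_i,f_j)=2-2\delta_{ij}$. A basis of the complement of $U$ is given by the sums of the $f_i$ over the blocks of indices joined by $R$.

For $j=3,4$ put $g_j=f_j-f_1-f_2$. These vectors are orthogonal to $f_1$ and $f_2$, with $(g_j,g_j)=-4$ and $(g_3,g_4)=-2$. The complement of $U$ then has the following bases.

| row | basis | row | basis |
|---|---|---|---|
| 1 | $f_1,f_2;\ g_3,-g_4$ | 8 | $f_1,f_2;\ g_3$ |
| 2 | $f_1,f_2;\ g_3+g_4$ | 9 | $f_1+f_2;\ g_3$ |
| 3 | $f_1+f_2;\ g_3+g_4$ | 10 | $f_1+f_2+f_3$ |
| 4 | $f_4,\ f_1+f_2+f_3-f_4$ | 14 | $f_1,f_2$ |
| 5 | $f_1+f_2+f_3+f_4$ | | |

*Suppose $\alpha_0\in R$.* Put $q_i=h-e_i$, so that $(q_i,q_j)=2-2\delta_{ij}$ and $(w,q_i)=2$.

| row | basis of $R^\perp$ | basis of $T$ |
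|---|---|---|
| 6 | $\kappa,e_4$ | $w-e_4,\ w-\kappa+e_4;\ \kappa-e_4$ |
| 7, 13 | $\kappa$ | $w,\ \kappa-w$ |
| 11 | $q_1,q_2,q_3$ | $w-q_1-q_2,\ w-q_3;\ q_1,q_2$ |
| 12 | $q_1+q_2,q_3$ | $w-q_1-q_2,\ w-q_3;\ q_1+q_2$ |

By (2), these bases have the stated Gram matrices. ∎

## 4. Nodal cubic surfaces

### 4.1. Theorem

*The Hessian K3 surface of a general cubic surface with $k$ nodes, $1\le k\le4$, has transcendental lattice*
$$\langle2,6\rangle\oplus\langle-2\rangle^{4-k}.$$
*The Sylvester forms with coefficients*
$$(1,1,1,1,\tfrac1{16}),\qquad(1,1,1,\tfrac49,\tfrac49),\qquad(1,1,1,4,4)$$
*give the lattices $\langle2,24\rangle$, $\langle6,12\rangle$ and $\langle4,6\rangle$ respectively.*

For the second of these forms, [DvG, Proposition 4.2] also allows $\langle2,4\rangle$.

**Proof.** Take a Sylvester cubic with $k\ge1$ nodes. Choose some of the equalities $\lambda_i=\lambda_{i+1}$ which it satisfies, such that the planes $x_i+x_{i+1}=0$ contain no node of the cubic. Smooth the cubic, keeping these equalities, and let $R\subset A_4$ be spanned by their roots.

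After a base change, a one-parameter family of surfaces with only nodes has a simultaneous resolution [At]. This identifies $H^2(X,\mathbf Z)$ with the cohomology of a nearby fibre, and the classes in $L^+$, $E_6$ and $R$ remain algebraic on $X$.

Let $m_1,\dots,m_k$ be the exceptional classes over the nodes of the cubic. These nodes lie off the faces and off the chosen planes. So the $m_i$ are orthogonal to the boundary curves and to $R$. The ten invariant classes $N_{ij}+\varepsilon N_{ij}$ span $L^+\otimes\mathbf Q$. Indeed, their Gram matrix is $2(A-2)$, where $A$ is the adjacency matrix of the Petersen graph, with eigenvalues $3,1,-2$. Thus $m_i\in L^-$, and by 2.2 the $m_i$ split off a summand $\langle-1\rangle^k$ of $\Lambda$.

Let $P$ be the complement of $E_6\oplus R$ in the remaining unimodular summand. No characteristic vector is orthogonal to $m_1$, so 2.2 gives
$$T\subset P(2).$$
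Equality holds if $P$ has rank two. The lattice $E_6\oplus R$ is primitive, because $E_6\oplus A_4$ is. So the discriminant form of $P$ is the opposite of that of $E_6\oplus R$.

We apply this in four cases, in each of which $P$ has rank two. The nodes are read off from $b$ as in 1.2, and the first row is Cayley's four-nodal cubic.

| $\lambda$ | $b$ | $k$ | equalities kept | $R$ | $P$ |
|---|---|---|---|---|---|
| $(1,1,1,1,\frac14)$ | $(1:1:1:1:2)$ | 4 | none | $0$ | $\langle1,3\rangle$ |
| $(1,1,1,4,4)$ | $(2:2:2:1:1)$ | 3 | $\lambda_4=\lambda_5$ | $A_1$ | $\langle2,3\rangle$ |
| $(1,1,1,1,\frac1{16})$ | $(1:1:1:1:4)$ | 1 | all | $A_3$ | $\langle1,12\rangle$ |
| $(1,1,1,\frac49,\frac49)$ | $(2:2:2:3:3)$ | 1 | all | $A_2\oplus A_1$ | $\langle3,6\rangle$ |

In the first three rows $P$ has sign $+$ and determinant $3$, $6$, $12$. The table in 2.1 settles the first two. In the third, $P^*/P$ has an element of order 4 and norm $\frac34$, which excludes $\langle3,4\rangle$ and $[4,2,4]$. In the last row $P^*/P\cong\mathbf Z/3\oplus\mathbf Z/6$. So the form on $P$ is three times an integral form of determinant 2, which must be $\langle1,2\rangle$.

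Finally let $k\le3$. The cubics with $k$ nodes form an irreducible family with $4-k$ moduli, as one sees by placing the nodes at coordinate points. Imposing $k$ of the four independent linear equations
$$b_1+b_2+b_3+b_4-2b_i=b_5\qquad(1\le i\le4)$$
gives a family of $k$-nodal cubics of this dimension, which specializes to Cayley's cubic. By Lemma 1.5 it contains the general $k$-nodal cubic.

Resolve this specialization simultaneously. The boundary curves go to the boundary curves, and the $k$ exceptional classes go to $k$ of the four classes $m_i$ of Cayley's cubic. As above, $T$ lies in the complement in $\Lambda$ of $E_6$ and these $k$ classes. With the intersection form, that complement is $\langle2,6\rangle\oplus\langle-2\rangle^{4-k}$. Lemma 1.5 gives equality. ∎

## 5. The moduli space of cubic surfaces

### 5.1. Invariants

We recall the classical facts (see [Sa] and [Do, §9.4]). The moduli space of semistable cubic surfaces is $\mathcal M=\mathbf P(1,2,3,4,5)$. Its coordinates are invariants $I_8,\dots,I_{40}$, which satisfy
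$$I_{8j}(F\circ g)=(\det g)^{6j}I_{8j}(F).\tag{3}$$
Smooth cubics are stable. Every point of $\mathcal M$, except the point of $t^3=xyz$, represents a single isomorphism class of stable surfaces.

For a Sylvester form, in the coordinates $x_1,\dots,x_4$, Salmon's formulas are
$$(I_8,\dots,I_{40})=(\sigma_4^2-4\sigma_3\sigma_5,\ \sigma_1\sigma_5^3,\ \sigma_4\sigma_5^4,\ \sigma_2\sigma_5^6,\ \sigma_5^8),$$
where the $\sigma_j$ are the elementary symmetric functions of the $\lambda_i$. We first rewrite them so that they apply to any five cubes.

### 5.2. Lemma

*Let $\ell_1,\dots,\ell_5$ be linear forms in four variables. Let $d_1,\dots,d_5$ be their signed $4\times4$ minors, so that $\sum d_i\ell_i=0$. If the $s_j$ are the elementary symmetric functions of $d_1^3,\dots,d_5^3$, then $\sum\ell_i^3$ has invariants*
$$(s_1^2-4s_2,\ s_4,\ s_1s_5,\ s_3s_5,\ s_5^2).$$

**Proof.** Both sides are polynomials in the $\ell_i$, so we may assume that all $d_i\neq0$. Then $x_i=d_i\ell_i$ gives a Sylvester form with $\lambda_i=d_i^{-3}$, and $\sigma_j=s_{5-j}/s_5$. The determinant of $x_1,\dots,x_4$ is $\pm d_1\cdots d_5$. By (3), we only have to multiply Salmon's $j$-th expression by $s_5^{2j}$. ∎

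### 5.3. Theorem

*Allow singular members in the families of 1.1.*

1. *A cubic surface has a Sylvester form if and only if $I_{40}\ne0$.*
2. *The surfaces of type $ns1$ fill the locus $I_{40}=0$, $I_{24}\ne0$ in $\mathcal M$. Its closure is the divisor $I_{40}=0$.*
3. *The surfaces of type $ns2$ fill the locus $I_{24}=I_{40}=0$, $I_{32}\ne0$. Its closure is $I_{24}=I_{40}=0$.*
4. *The semistable cyclic surfaces fill the curve $I_{24}=I_{32}=I_{40}=0$.*
5. *The Fermat cubic maps to $(1:0:0:0:0)$, and $t^3=xyz$ maps to $(8:1:0:0:0)$.*

**Proof.** Every nonzero vector $d\in\mathbf C^5$ occurs in Lemma 5.2. We begin with the three parts which follow from that lemma directly.

*Part 5.* For the Fermat cubic take $\ell_5=0$, so that only $d_5$ is nonzero. For the other surface use
$$24xyz=(x+y+z)^3+(x-y-z)^3+(-x+y-z)^3+(-x-y+z)^3 .$$
These four linear forms have sum zero, so $d$ is proportional to $(1,1,1,1,0)$. The resulting point is $(-8:1:0:0:0)=(8:1:0:0:0)$.

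*Part 1.* A Sylvester form has $I_{40}\ne0$. Conversely, if $I_{40}(F)\ne0$, we can solve successively for $s_5,s_4,s_3,s_1,s_2$ in Lemma 5.2. As $s_5\ne0$, this gives a Sylvester form with the same invariants as $F$. By part 5 their common point is not that of $t^3=xyz$, so the two surfaces are isomorphic.

*Part 4.* A binary cubic with distinct roots is a sum of two cubes. A general ternary cubic has a Weierstrass form $(y^2z+cz^3)-(f(x,z)+cz^3)$, with $c$ arbitrary, so it is a sum of four cubes. Hence a general cyclic form is a sum of five cubes with $d_5=0$. It follows that $I_{24},I_{32},I_{40}$ vanish on all cyclic forms. Conversely, if $d\ne0$ and $d_5=0$, the sum is cyclic, and $(s_1^2-4s_2,s_4)$ can be any nonzero pair.

For the remaining parts, note that the images of $ns1$ and $ns2$ in $\mathcal M$ have dimensions 3 and 2, by Lemma 1.5.

*Part 2.* Let $\rho_1,\rho_2,\rho_3$ be the elementary symmetric functions of $a_1^3,a_2^3,a_3^3$. Apply (3) to the permutations of $x_1,x_2,x_3$, to multiplication of these variables by cube roots of unity, and to the scaling of $x_0$. This shows that on $ns1$ the invariant $I_{8j}$ is a polynomial of weight $j$ in
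$$a_0^2,\ \rho_1,\ \rho_2,\ \rho_3,\qquad\text{of weights }1,1,2,3 .$$

The form $ns1$ is $x_1^3+x_2^3+x_3^3+B(x_0,\ell)$, where $\ell=a_1x_1+a_2x_2+a_3x_3$ and $B$ is a binary cubic. A general binary cubic is $B=(\alpha x_0+\beta\ell)^3+(\gamma x_0+\delta\ell)^3$. For such a $B$ the minors are
$$d=\pm(\Delta a_1,\ \Delta a_2,\ \Delta a_3,\ \gamma,\ -\alpha),\qquad\Delta=\alpha\delta-\beta\gamma .$$
By Lemma 5.2, as polynomials in $a_1,a_2,a_3$,
$$I_{16}\in\mathbf C\rho_2+\mathbf C\rho_3,\qquad\rho_3\mid I_{24},\qquad\rho_3\mid I_{32},\qquad\rho_3^2\mid I_{40}.$$
These conditions are closed, so they hold for every $B$. Comparing weights gives, on $ns1$,
$$(I_8,\dots,I_{40})=(\phi,\ c\rho_2,\ c'\rho_3,\ \psi\rho_3,\ 0),$$
with constants $c,c'$ and linear forms $\phi,\psi$ in $a_0^2,\rho_1$. The image has dimension 3, so $cc'\ne0$ and $\phi,\psi$ are independent. The only restriction on $(a_0^2,\rho_1,\rho_2,\rho_3)$ is $\rho_3\ne0$, and part 2 follows.

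*Part 3.* Put $\tau_1=a_1^3+a_2^3$ and $\tau_2=a_1^3a_2^3$. Use the same symmetries of $x_1,x_2$, and the scaling $(x_0,x_3)\mapsto(s^2x_0,s^{-1}x_3)$. They show that on $ns2$ the invariant $I_{8j}$ is a polynomial of weight $j$ in
$$a_0,\ \tau_1,\ \tau_2,\qquad\text{of weights }1,2,4 .$$

If $a_1a_2=0$ the form is cyclic, so $\tau_2$ divides $I_{24}$ and $I_{32}$. Adding any nonzero multiple of $x_3^3$ to the form and completing the cube gives a form of type $ns1$. So $I_{40}=0$ by continuity. Comparing weights gives
$$(I_8,\dots,I_{40})=(c_1a_0,\ c_2\tau_1+c_3a_0^2,\ 0,\ c_4\tau_2,\ 0)$$
with constants $c_i$. The image has dimension 2, so $c_1c_2c_4\ne0$. The only restriction on $(a_0,\tau_1,\tau_2)$ is $\tau_2\ne0$, and part 3 follows. ∎

## References

[Al] D. Allcock, *The period lattice for Enriques surfaces*, Math. Ann. 317 (2000); arXiv:math/9905166.

[AD] D. Allcock, I. Dolgachev, *The tetrahedron and automorphisms of Enriques and Coble surfaces of Hessian type*, Ann. H. Lebesgue 3 (2020); arXiv:1809.07819.

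[At] M. Atiyah, *On analytic surfaces with double points*, Proc. Roy. Soc. London A 247 (1958).

[BHPV] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[CS] J. Conway, N. Sloane, *Sphere Packings, Lattices and Groups*, 3rd ed., Springer, 1999.

[DvG] E. Dardanelli, B. van Geemen, *Hessians and the moduli space of cubic surfaces*, arXiv:math/0409322. Statements and numbering refer to the arXiv text.

[Do] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.

[DK] I. Dolgachev, J. Keum, *Birational automorphisms of quartic Hessian surfaces*, Trans. Amer. Math. Soc. 354 (2002), 3031–3057.

[Koi] K. Koike, *Hessian K3 surfaces of non-Sylvester type*, arXiv:1006.3617.

[Ko1] S. Kondō, *Enriques surfaces with finite automorphism groups*, Japan. J. Math. 12 (1986).

[Ko2] S. Kondō, *The moduli space of Hessian quartic surfaces and automorphic forms*, arXiv:1111.0412.

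[Sa] G. Salmon, *On quaternary cubics*, Phil. Trans. Roy. Soc. London 150 (1860).

[Se] B. Segre, *The Non-singular Cubic Surfaces*, Oxford, 1942.
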